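\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The simplicial volume of surface bundles]{An elementary proof of the
simplicial volume inequality for surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Hoster--Kotschick lower bound for
the simplicial volume of a surface bundle. A winding number argument takes the
place of flat circle bundles and the Milnor--Wood inequality.
\end{abstract}

\maketitle

The simplicial volume $\|M\|$ of a closed oriented manifold is the infimum of
$\sum|\lambda_\sigma|$ over all real singular cycles $\sum\lambda_\sigma\sigma$
representing its fundamental class. Gromov~\cite{gromov}, who introduced it,
showed that products satisfy
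$$
\|M_1\times M_2\|\geq\|M_1\|\cdot\|M_2\| \ .
$$
Hoster and Kotschick~\cite{HK} extended this from products to all bundles whose
fiber is a surface. Throughout, manifolds are closed, connected and oriented,
and (co)homology has real coefficients.

\begin{thm}[Hoster--Kotschick]\label{t:main}
Let $p\colon X\rightarrow B$ be an oriented fiber bundle with fiber a surface
$F$, over a manifold $B$ of any dimension. Then
$$
\|X\|\geq\|F\|\cdot\|B\| \ .
$$
\end{thm}

The proof in~\cite{HK} is brief because it quotes a bound for the Euler class
of the vertical tangent bundle. Behind that bound are three theorems: Nielsen's
extension of lifted surface homeomorphisms to the circle at
infinity~\cite{nielsen}, Morita's identification of the resulting flat circle
bundle with the vertical unit tangent bundle~\cite{morita}, and the
Milnor--Wood inequality~\cite{wood,ghys}. Bucher's sharper
estimates~\cite{bucher} also rest on the work of Nielsen and Morita.
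Bowden~\cite{bowden} derived the same bound for the Euler class from the
adjunction inequality of Seiberg--Witten theory.

The proof below uses none of these results, and no characteristic classes or
duality of norms. We choose an arbitrary essential loop in the fiber at each
point of $X$. The three loops at the corners of a singular triangle have a
cyclic order, and so give the triangle a sign. Weighting by these signs turns a
fundamental cycle of $X$ into $\|F\|$ times a fundamental cycle of $B$, without
increasing the norm.

We need only the basic facts about a hyperbolic surface. Write a surface of
genus $g\geq 2$ as $F=D/\Gamma$, where $D$ is the Poincar\'e disk; its area is
$(4g-4)\pi$. Each $a\neq 1$ in $\Gamma$ translates along an axis, and the maps
$a^m$ converge, uniformly on compact subsets of $D$, to the forward endpoint
$a^+\in\partial D$ of this axis. Let $A(u,v,w)$ be the signed area of the
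geodesic triangle with vertices $u,v,w\in D\cup\partial D$. The function $A$ is
$\Gamma$-invariant, and $\delta A=0$, meaning that the four triangles spanned
by four points have alternating area sum zero. For non-trivial
$a_0,a_1,a_2\in\Gamma$ put
$$
\varepsilon(a_0,a_1,a_2)=\frac{1}{\pi}A(a_0^+,a_1^+,a_2^+) \ .
$$
As ideal triangles have area $\pi$, this is $1$, $-1$ or $0$ according as the
three points are in counterclockwise order, in clockwise order, or not
distinct. This sign is a topological invariant:

\begin{lem}\label{l:sign}
Let $h\colon D\rightarrow D$ be a lift of an orientation-preserving
homeomorphism of $F$, let $a_0,a_1,a_2\in\Gamma$ be non-trivial, and put
$b_i=ha_ih^{-1}$. Then $\varepsilon(b_0,b_1,b_2)=\varepsilon(a_0,a_1,a_2)$.
\end{lem}
\begin{proof}
The radius from $0$ to $a_i^+$ is asymptotic to the axis of $a_i$, so it is
covered by the sets $a_i^mK$, $m\geq 0$, for some compact $K\subset D$. Since
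$h(a_i^mK)=b_i^mh(K)$, the image of this radius converges to $b_i^+$. Adding
the endpoint, we get a path $R_i$ from $h(0)$ to $b_i^+$. In particular
$a_i^+=a_j^+$ implies $b_i^+=b_j^+$, and the converse follows by using
$h^{-1}$. We may therefore assume that the $a_i^+$ are distinct and in
counterclockwise order, and that the $b_i^+$ are distinct.

The three radii cut the circle $|z|=\frac12$ into three arcs. For each cyclic
permutation $(i,j,k)$ of $(0,1,2)$, consider two paths from $b_i^+$ to $b_j^+$.
The path $\beta_k$ comes in along $R_i$, follows the image of the arc between
the $i$th and $j$th radii, and goes out along $R_j$. The path $\alpha_k$ is the
arc of $\partial D$ that avoids $b_k^+$. Both lie in the closed disk and miss
$R_k$. As $R_k$, prolonged radially outside the disk, joins $h(0)$ to infinity,
the loop $\beta_k\alpha_k^{-1}$ has winding number zero about $h(0)$.

Hence $\alpha_2\alpha_0\alpha_1$ and $\beta_2\beta_0\beta_1$ have the same
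winding number about $h(0)$. After cancelling backtracks, the second loop is
the image of the circle $|z|=\frac12$. Its winding number is $1$, because $h$
preserves orientation. So the $b_i^+$ are in counterclockwise order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The sphere and the torus have self-maps of degree $2$ and thus zero simplicial
volume, so let $g\geq 2$. A $d$-fold covering of $F$ has genus $d(g-1)+1$ and
can be glued from $4d(g-1)+2$ triangles. Dividing by $d$ and letting
$d\rightarrow\infty$ gives $\|F\|\leq 4g-4$. It is therefore enough to prove
\begin{equation}\label{main}
\|X\|\geq(4g-4)\,\|B\| \ .
\end{equation}

\smallskip\noindent
{\em The sign of a triangle.}
For $x\in X$, let $\Gamma_x$ be the fundamental group of the fiber through $x$,
based at $x$. An orientation-preserving homeomorphism from this fiber to $F$,
together with a lift to $D$ of the image of $x$, identifies $\Gamma_x$ with
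$\Gamma$. Two such identifications differ by conjugation with a map $h$ as in
Lemma~\ref{l:sign}, so $\varepsilon$ is well defined on $\Gamma_x$.

The groups $\Gamma_x$ form a local system on $X$: in a trivialization
$U\times F$, transport along a path moves the base point along the
$F$-component of the path. If the lift in $D$ is moved along too, this is the
identity of $\Gamma$. Thus transport preserves $\varepsilon$.

Choose a non-trivial $a_x\in\Gamma_x$ for every $x\in X$; no continuity is
required. For a singular $2$-simplex $\sigma$, transport the elements chosen at
its vertices, within $\sigma$, to a common point. Call the results
$a_0,a_1,a_2$, and set
$$
c(\sigma)=\varepsilon(a_0,a_1,a_2)\in\{-1,0,1\} \ .
$$
Doing the same with the four vertices of a $3$-simplex, we see from
$\delta A=0$ that $c$ is a cocycle on $X$.

\smallskip\noindent
{\em The value on a fiber.}
Identify a fiber with $F$. A point $y\in D$ over $x\in F$ identifies $a_x$ with
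an element $a\in\Gamma$, and we put $\xi(y)=a^+$. The map
$\xi\colon D\rightarrow\partial D$ is $\Gamma$-equivariant. If a $2$-simplex
$\sigma$ in $F$ lifts to one with vertices $y_i$, and $\xi_i=\xi(y_i)$, then
$c(\sigma)=\frac1\pi A(\xi_0,\xi_1,\xi_2)$. The invariant function
$q(y_0,y_1)=A(y_0,\xi_0,\xi_1)-A(y_0,y_1,\xi_1)$ defines a $1$-cochain on $F$.
Applying $\delta A=0$ to $(y_0,\xi_0,\xi_1,\xi_2)$, $(y_0,y_1,\xi_1,\xi_2)$ and
$(y_0,y_1,y_2,\xi_2)$, and taking the alternating sum, gives
$$
A(\xi_0,\xi_1,\xi_2)=A(y_0,y_1,y_2)+\delta q(y_0,y_1,y_2) \ .
$$
When we sum over a geodesic triangulation of $F$, the last term cancels, and so
\begin{equation}\label{fiber}
\langle c,[F]\rangle=\frac{1}{\pi}\operatorname{area}(F)=4g-4 \ .
\end{equation}

\smallskip\noindent
{\em A cycle on the base.}
Let $n=\dim B$, and let $z=\sum\lambda_\sigma\sigma$ be a fundamental cycle of
$X$. Capping with $c$ and projecting gives an $n$-cycle on $B$,
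$$
z'=\sum\lambda_\sigma\,c\bigl(\sigma|_{[0,1,2]}\bigr)\;
p\circ\sigma|_{[2,\dots,n+2]} \ ,
$$
whose norm is at most $\sum|\lambda_\sigma|$. Take $\omega\in H^n(B)$ with
$\langle\omega,[B]\rangle=1$. Then $p^*\omega$ is Poincar\'e dual to a fiber,
so by~\eqref{fiber}
$$
\langle\omega,z'\rangle=\langle c\cup p^*\omega,[X]\rangle
=\langle c,[F]\rangle=4g-4 \ .
$$
Hence $z'$ represents $(4g-4)[B]$, and
$\sum|\lambda_\sigma|\geq(4g-4)\|B\|$. This proves~\eqref{main}.
\end{proof}

The application to $4$-manifolds in~\cite{HK} follows at once:

\begin{cor}\label{c:four}
If $X$ is an oriented surface bundle over a surface, and both surfaces have
genus at least $2$, then $\|X\|\geq 4\chi(X)>0$.
\end{cor}
\begin{proof}
Inequality~\eqref{main} for the bundle $B\rightarrow\mathrm{point}$ says that
$\|B\|\geq 2|\chi(B)|$. Applied to $X\rightarrow B$, it then gives
$\|X\|\geq 4\chi(F)\chi(B)=4\chi(X)$.
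\end{proof}

\begin{rem}
No smooth structure on the bundle was used. The last step also works with
relative cycles, so $B$ may have boundary if $\|X\|$ and $\|B\|$ are read as
relative simplicial volumes.
\end{rem}

\begin{rem}
The cohomology class of $c$ is not new. It is that of the orientation cocycle
of Nielsen's action on the circle, which Morita~\cite{morita} showed to be
twice the vertical Euler class, up to sign. Bucher~\cite{bucher} works with the
orientation cocycle, and Bucher and Campagnolo~\cite{BC} cap it with a
fundamental cycle; these are the arguments closest to ours. They obtain more,
for instance the constant $6$ in place of $4$ in Corollary~\ref{c:four}. The
simplification here is that the cocycle is built directly from loops in the
fibers and evaluated by area. One then needs neither the action on the circle
nor the comparison with the tangent bundle.
\end{rem}

\begin{rem}
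Lemma~\ref{l:sign} is a weak form of Nielsen's theorem~\cite{nielsen}. Its
proof uses the classical idea that disjoint rays in a plane are cyclically
ordered; compare~\cite{calegari,leroux}. Measuring cycles by the areas of
geodesic triangles is the method of Gromov and Thurston, see~\cite{gromov}. The
passage to ideal vertices in the proof of~\eqref{fiber} is found in Barge and
Ghys~\cite[Lemma~3.10]{BG}.
\end{rem}

\bibliographystyle{amsplain}

\begin{thebibliography}{10}

\bibitem{BG}
J.~Barge and E.~Ghys, {\em Surfaces et cohomologie born\'ee},
Invent.~Math. {\bf 92} (1988), 509--526.

\bibitem{bowden}
J.~Bowden, {\em On closed leaves of foliations, multisections and stable
commutator lengths}, arXiv:1105.4444.

\bibitem{bucher}
M.~Bucher, {\em Simplicial volume of products and fiber bundles},
Contemp.~Math. {\bf 501} (2009), 79--86.

\bibitem{BC}
M.~Bucher and C.~Campagnolo, {\em Surface bundles over surfaces: new
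inequalities between signature, simplicial volume and Euler characteristic},
Geom.~Dedicata {\bf 213} (2021), 107--119.

\bibitem{calegari}
D.~Calegari, {\em Circular groups, planar groups, and the Euler class},
Geom.~Topol.~Monogr. {\bf 7} (2004), 431--491.

\bibitem{ghys}
E.~Ghys, {\em Groupes d'hom\'eomorphismes du cercle et cohomologie born\'ee},
Contemp.~Math. {\bf 58} (1987), 81--106.

\bibitem{gromov}
M.~Gromov, {\em Volume and bounded cohomology},
Publ.~Math.~I.H.E.S. {\bf 56} (1982), 5--99.

\bibitem{HK}
M.~Hoster and D.~Kotschick, {\em On the simplicial volumes of fiber bundles},
Proc.~Amer.~Math.~Soc. {\bf 129} (2001), 1229--1232.

\bibitem{leroux}
F.~Le~Roux, {\em An introduction to Handel's homotopy Brouwer theory},
arXiv:1208.0985.

\bibitem{morita}
S.~Morita, {\em Characteristic classes of surface bundles and bounded
cohomology}, in {\sl A f\^ete of topology}, Academic Press, Boston 1988.

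\bibitem{nielsen}
J.~Nielsen, {\em Untersuchungen zur Topologie der geschlossenen zweiseitigen
Fl\"achen}, Acta Math. {\bf 50} (1927), 189--358.

\bibitem{wood}
J.~W.~Wood, {\em Bundles with totally disconnected structure group},
Comment.~Math.~Helv. {\bf 46} (1971), 257--273.

\end{thebibliography}

\end{document}
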